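\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\MHS}{\mathbf{MHS}}
\newcommand{\MT}{\mathbf{MT}}
\newcommand{\CC}{\mathbf C_*}
\newcommand{\CH}{C^{\mathrm H}_*}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Moduli operads and mixed Tate motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
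The operad of chains of the moduli spaces $\Mb_{0,l+1}$ of stable rational curves is formal, and its homology is a sum of Tate objects. We prove that, as an operad of mixed Hodge structures, it has a model in a Tannakian category $\T$ if and only if $\T$ contains every mixed Tate motive over $\Z$. Its truncation in arity $n$ requires exactly the multiple zeta values of weight at most $n/2-1$. In particular, formality is compatible with Hodge structures up to arity $7$ and fails in arity $8$, because of $\zeta(3)$. The modular operad of all stable curves therefore has no model in any semisimple or finitely generated category. To obtain these results we construct minimal models in Tannakian categories of cohomological dimension one, and we recover the residue maps of the moduli spaces from their gluing maps.
\end{abstract}

\maketitle

\section{Introduction}

The moduli spaces $\Mb_{g,l}$ of stable curves form a modular operad $\Mb$, whose part of genus zero is a cyclic operad $\Mb_0$. Guill\'en Santos, Navarro, Pascual and Roig proved by Hodge theory that the corresponding operads of rational chains are formal (\cite{GNPR}). Cirici and Horel later derived this from the purity of the homology (\cite{CH}).

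The paper \cite{GNPR} ends with a problem, proposed as a version of Grothendieck's Lego--Teichm\"uller game. It asks for a motivic form of the minimal model, for the smallest abelian tensor category in which that model lives, and for simple motives generating this category. Formality suggests looking at the category generated by the homology. In genus zero, this consists of the sums of Tate objects.

In this paper we solve the problem in genus zero, and the answer is different. The chains of $\Mb_0$ form an operad $\CH(\Mb_0)$ of complexes of mixed Hodge structures. We prove that

\smallskip
\emph{$\CH(\Mb_0)$ is weakly equivalent to an operad of complexes in a Tannakian subcategory $\T$ if and only if $\T$ contains all mixed Tate motives over $\Z$.}
\smallskip

\noindent We also find the exact answer for each truncation (th.~\ref{main}): the multiple zeta values of weight $w$ enter in arity $2w+2$. So there is only one simple piece in genus zero, the Tate motive, but the gluing of its copies involves all of their iterated extensions over $\Z$. It follows that the formality theorems of \cite{GNPR} hold neither for mixed Hodge structures, rational or real, nor for Voevodsky motives. For the full modular operad we obtain a minimal model and a lower bound for its category. We do not determine the simple motives which occur in higher genus.

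Carlson, Clemens and Morgan found that the formality of a projective manifold need not respect its Hodge structure (\cite{CCM}), and Magalh\~aes has studied this question for algebras over an operad (\cite{Ma}). For the little discs operad, the analogous phenomenon is the faithful action of the Grothendieck--Teichm\"uller group (\cite{Ta}, \cite{Wi}). There it originates in the braid groups, whereas the spaces $\Mb_{0,l}$ are simply connected.

The closest work is that of Goncharov and Manin (\cite{GM}). They realize multiple zeta values in the groups $H^w(\Mb_{0,w+3}\setminus A,B\setminus A)$, where $A$ and $B$ are unions of boundary divisors. Removing $A$ involves Gysin maps, which are not part of the structure of an operad. Our main step is to recover these maps from the compositions alone, at the cost of $w$ additional marked points. We then use Brown's theorem on multiple zeta values (\cite{Br}).

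The plan is the following. In section 2 we fix the setting and define categories of definition. In section 3 we construct minimal models and deduce the upper bound from purity. In section 4 we show that the operad determines the groups of Goncharov and Manin, and in section 5 we identify the category which these generate. The main theorem is proved in section 6. The last section treats cyclic and modular operads.

\section{Hodge operads}

\subsection{Tannakian categories}

\subsubsection{} All Tannakian categories are neutral over $\Q$. A \emph{Tannakian subcategory} is a strictly full subcategory which contains the unit and is closed under sums, tensor products, duals and subquotients. We write $\CC(\A)$ for the category of chain complexes of ind-objects of $\A$, and $D(\A)$ for its derived $\infty$-category. We call $\A$ \emph{hereditary} if $\Ext^2_\A=0$; the same then holds for ind-objects. The category $\MHS$ of graded polarizable rational mixed Hodge structures is hereditary (\cite{Be}).

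\subsubsection{}\label{mt} Let $\MT$ be the category of mixed Tate motives over $\Z$ (\cite{DG}). It is hereditary, and its simple objects are the $\Q(m)$. The group $\Ext^1(\Q(0),\Q(m))$ has dimension one for odd $m\ge3$, with a generator of period $\zeta(m)$, and vanishes otherwise. The Hodge realization identifies $\MT$ with a Tannakian subcategory of $\MHS$ (\cite{DG}, 2.14).

For $w\ge0$, let $\MT_w$ be the Tannakian subcategory generated by $\Q(1)$ and by the objects of $\MT$ whose simple constituents are among $\Q(0),\dots,\Q(-w)$. The unipotent radical of the group of $\MT$ has a free Lie algebra, with generators in degrees $3,5,7,\dots$, and $\MT_w$ corresponds to the quotient by the part of degree $>w$. Thus $\MT=\bigcup_w\MT_w$, and $\MT_w$ is semisimple if and only if $w\le2$.

\subsection{Operads}

\subsubsection{} As in \cite{GNPR}, an \emph{operad} has no unit and is concentrated in arities $\ge2$. We index its components by finite sets when convenient. Let $t_n$ be the truncation to arities $\le n$, and $t_!$ its left adjoint. A \emph{model} of a dg operad is an operad joined to it by a chain of quasi-isomorphisms. Everything below applies equally to truncated operads.

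\begin{definition}
Let $\T$ be a Tannakian subcategory of $\A$. An operad in $\CC(\A)$ is \emph{defined over} $\T$ if it has a model in $\CC(\T)$. It is \emph{formal} if its homology is a model of it in $\CC(\A)$.
\end{definition}

\subsection{The Hodge operad of the moduli spaces}

\subsubsection{}\label{real} We use Saito's mixed Hodge modules (\cite{Sa}). Their derived categories and the six operations have an $\infty$-categorical enhancement, which receives a compatible realization functor from Voevodsky motives (\cite{Tu}). All sheaf operations below are derived.

In particular, the chains of a complex variety $X$ define an object $\CH(X)$ of $D(\MHS)$, and $\CH$ is a symmetric monoidal functor. Let $\mathcal P$ be the category of presheaves of $\Q$-vector spaces on non-empty complex varieties, and let $\Q[X]$ be the presheaf freely generated by $X$. Then $\CH$ extends to a symmetric monoidal functor
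$$\rho:D(\mathcal P)\lra D(\MHS),\qquad \rho(\Q[X])=\CH(X),$$
which preserves colimits.

\subsubsection{}\label{model} Put $\Mb_0(l)=\Mb_{0,l+1}$. In characteristic zero, an operad in $D(\A)$ is represented by an operad in $\CC(\A)$, unique up to weak equivalence (\cite{PS}). So we obtain an operad $\CH(\Mb_0)$ in $\CC(\MHS)$, which we call the \emph{Hodge operad} of $\Mb_0$. Its underlying dg operad is a model of $C_*(\Mb_0;\Q)$.

By Keel's description of $\Mb_{0,l+1}$ as an iterated blow-up (\cite{Ke}), its motive over $\Z$ is a sum of objects $\Q(m)[2m]$. The Tate objects generate, among rational motives over $\Z$, the bounded derived category of $\MT$ (\cite{Le}, \cite{Sc}). Hence the Hodge operad has a model in $\CC(\MT)$. Its homology is \emph{pure}, by which we mean that $H_{2m}$ is a sum of copies of $\Q(m)$ and $H_{2m+1}=0$.

\section{Minimal models}

\subsection{Cellular operads} In this subsection, operads are taken in complexes of $\mathcal P$ or in $\CC(\A)$, with $\A$ Tannakian.

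\subsubsection{} For an operad $P$, put $L_lP=(t_!t_{l-1}P)(l)$. An extension of $t_{l-1}P$ to arity $l$ is the same thing as a $\Sigma_l$-equivariant chain map with source $L_lP$.

\begin{definition}
An operad $P$ is \emph{cellular} if each map $L_lP\to P(l)$ is a monomorphism. The cokernels $V(l)$ are its \emph{generators}. A cellular operad is \emph{minimal} if its generators have zero differential.
\end{definition}

For vector spaces this is the usual notion of minimality. In general, we do not require $P(l)\to V(l)$ to have a section.

\subsubsection{} Let $J$ be a finite set. For $T\subset J$ with $2\le|T|<|J|$, there is a composition $P(J/T)\otimes P(T)\to P(J)$. If $\mathcal Z$ is a family of such subsets, we denote by
$$P(J;\mathcal Z)$$
the quotient of $P(J)$ by the images of the compositions with $T\in\mathcal Z$. In $\Mb_0(J)$, the image of the composition indexed by $T$ is a boundary divisor $D_T$.

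\begin{lemma}\label{trees}
Let $P$ be cellular, with generators $V$. Then $P(J;\mathcal Z)$ has a natural finite filtration with associated graded complex
$$\bigoplus_\tau\ \bigotimes_{v\in\tau}V(\mathrm{In}(v)),$$
where $\tau$ runs through the rooted trees with leaves $J$ in which no internal edge cuts off a member of $\mathcal Z$. A weak equivalence of cellular operads induces quasi-isomorphisms on all these quotients.
\end{lemma}

\begin{proof}
Filter $P(J)$ by the number of factors in a composition. The graded complex can be identified after applying a fibre functor, or evaluating the presheaves, and forgetting the differential. Then $P$ becomes the free operad on $V$, for which the assertion is clear.

In particular, $L_lP$ is filtered by tensor products of generators of smaller arity. By induction and the five lemma, a weak equivalence induces quasi-isomorphisms on the generators, and the last assertion follows.
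\end{proof}

\subsubsection{}\label{examples} We need two examples. The bar--cobar construction $\Omega BP$ is cellular, and $\Omega BP\to P$ is a weak equivalence (\cite{GK}).

The operad of presheaves $\Q[\Mb_0]$ is also cellular. Indeed, a non-empty intersection of closed strata of $\Mb_0(J)$ is a closed stratum. So a map $U\to\Mb_0(J)$ factors through a unique smallest closed stratum, and the operad of sets $\mathrm{Hom}(U,\Mb_0)$ is free.

\subsection{Existence of minimal models}

\begin{lemma}\label{factor}
Let $\A$ be hereditary, and let $f:L\to Q$ be a morphism of $\CC(\A)$, where the terms of $Q$ are injective. Then $f$ factors as a monomorphism $L\to M$, whose cokernel has zero differential, followed by a quasi-isomorphism $M\to Q$.
\end{lemma}

\begin{proof}
The cycles of the cone of $f$ are
$$Z_i=\{(q,x)\in Q_i\oplus L_{i-1}\ ;\ dq=fx,\ dx=0\}.$$
Its boundaries $B_i$ are the image of $Q_{i+1}\oplus L_i$ under $(q,y)\mapsto(dq+fy,dy)$. Put $V_i=Z_i/B_i$. Since $\Ext^2=0$, the class of $Z_i$ in $\Ext^1(V_i,B_i)$ lifts to
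$$\Ext^1(V_i,Q_{i+1}\oplus L_i)=\Ext^1(V_i,L_i).$$
So there are an extension $0\to L_i\to M_i\to V_i\to0$ and a map $(g,\partial):M_i\to Z_i$ which restricts to $(f,d)$ and induces the identity of $V_i$.

The maps $\partial:M_i\to L_{i-1}\subset M_{i-1}$ make $M$ a complex, and $g:M\to Q$ is a chain map extending $f$. By construction, $g$ induces an isomorphism between the homologies of the cones of $L\to M$ and $L\to Q$. Hence it is a quasi-isomorphism.
\end{proof}

\begin{theorem}\label{minimal}
Let $\A$ be a hereditary Tannakian category. Every operad $P$ in $\CC(\A)$ has a minimal model.
\end{theorem}

\begin{proof}
Let $G$ be the group of $\A$ and $R$ a Levi subgroup. The algebraic de Rham complex $I$ of the pro-affine space $G/R$ is a commutative dg algebra resolving the unit. Its terms are induced from $R$, so their tensor products with arbitrary representations are injective. Therefore $Q=P\otimes I$ is a model of $P$ with injective terms.

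Suppose that a minimal $(l-1)$-truncated operad $M$ and a weak equivalence $M\to t_{l-1}Q$ have been constructed. The representations of $G\times\Sigma_l$ form a hereditary category, in which the terms of $Q(l)$ are injective. Lemma \ref{factor}, applied there to $L_lM\to Q(l)$, gives $M(l)$ and the next step of the weak equivalence.
\end{proof}

\subsection{Purity bounds the extensions}

\begin{proposition}\label{upper}
Let $M$ be a minimal operad in $\CC(\MT)$ with pure homology of finite type. Then the terms of $M(l)$ belong to $\MT_{\lfloor l/2\rfloor-1}$.
\end{proposition}

\begin{proof}
Say that a complex has \emph{defect} $\le e$ if each constituent $\Q(m)$ of its term of degree $i$ satisfies $0\le i-2m\le e$. Bounds on the defect add under tensor products. We prove by induction that $V(l)$ and $M(l)$ are finite dimensional and have defect $\le l-2$. For $l=2$ we have $M(2)=V(2)=HM(2)$.

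A tree with $l$ leaves and $r\ge2$ vertices satisfies
$$\sum_v(|\mathrm{In}(v)|-2)=l-1-r\le l-3.$$
So $L_lM$ has defect $\le l-3$, by lemma \ref{trees}. The exact sequence
$$H_iM(l)\lra V(l)_i\lra H_{i-1}L_lM$$
proves the assertion for $V(l)$, and hence for $M(l)$.

It follows that the twists which occur in $M(l)_i$ differ by at most $\lfloor(l-2)/2\rfloor$, as required.
\end{proof}

\section{Gluing determines residues}

In this section we fix $w\ge1$, a set $N$ with $w+2$ elements and a set $W$ with $w$ elements. Put $S=\Mb_0(N)$, which has dimension $w$, and let $j:S^\circ\to S$ be the inclusion of the locus of smooth curves. We fix a family $\mathcal B$ of subsets of $N$ indexing boundary divisors. Let $B$ be the union of these divisors, and $A$ the union of the remaining ones.

We also choose rational numbers $\mu_i$, $i\in N$, such that the sums $\mu_T=\sum_{i\in T}\mu_i$ satisfy
$$\mu_N=0,\qquad \mu_T\ne0\quad\text{for }\emptyset\ne T\subsetneq N.$$
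For instance, one can take $(1,\dots,1,-w-1)$.

\subsection{A homotopy invariant of operads}

\subsubsection{} For $I\subset W$, let $\mathcal Z_I$ be the family of subsets $T\subset N\sqcup I$ which satisfy one of the following conditions:
\begin{enumerate}
\item[(a)] $|T\cap I|\ge2$ and $|T\cap N|\le1$;
\item[(b)] $N\subset T$ and $|I\setminus T|\ge2$;
\item[(c)] $T\cap N\in\mathcal B$.
\end{enumerate}
Along the divisors of types (a) and (b), two points of $I$ collide. The divisors of type (c) form the inverse image of $B$.

For an operad $P$, put
$$E_I(P)=P(N\sqcup I;\mathcal Z_I)\otimes P(2)^{\otimes(W\setminus I)}.$$
Let $x\in W\setminus I$ and $i\in N$. Compose the factor $P(2)$ indexed by $x$ at the input $i$, and label the two new inputs $i$ and $x$. This replaces a subset $T$ by $T\cup\{x\}$ if $i\in T$, and leaves it unchanged otherwise. Each of the three conditions is preserved, so we obtain a map
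$$\sigma_{i,x}:E_I(P)\lra E_{I\cup\{x\}}(P).$$

Let $x\ne y$. For $i\ne i'$, the maps $\sigma_{i,x}$ and $\sigma_{i',y}$ commute. The composite $\sigma_{i,x}\sigma_{i,y}$ is zero, because $\{i,x,y\}$ satisfies (a). Therefore the maps $\sum_i\mu_i\sigma_{i,x}$ form a commutative cube. Let $E(P)$ be its total complex, with $E_I(P)$ shifted to homological degree $-|I|$. It depends only on $t_{2w+2}P$.

\begin{proposition}\label{invariant}
If $t_{2w+2}\CH(\Mb_0)$ is defined over $\T$, then the homology of $\rho\,E(\Q[\Mb_0])$ belongs to $\T$.
\end{proposition}

\begin{proof}
For any operad $P$, the complex $E(\Omega BP)$ is the total complex of a finite complex, whose terms are sums of tensor products of components of $P$. Its maps are rational combinations of compositions, with coefficients independent of $P$. So this construction preserves weak equivalences and commutes with exact $\Q$-linear symmetric monoidal functors, such as $\rho$. If $P$ is cellular, the map $E(\Omega BP)\to E(P)$ is a quasi-isomorphism, by lemma \ref{trees}.

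Now let $P$ be a model of $t_{2w+2}\CH(\Mb_0)$ in $\CC(\T)$. By \ref{examples},
$$E(\Omega BP)\simeq\rho\,E(\Omega B\,\Q[\Mb_0])\simeq\rho\,E(\Q[\Mb_0]).$$
The first complex belongs to $\CC(\T)$, and the last has finite dimensional homology.
\end{proof}

\subsection{The invariant as a complex of sheaves}

\subsubsection{} All the maps defining $E(\Q[\Mb_0])$ commute with the forgetful maps $\Mb_0(N\sqcup I)\to S$. So we can form the same complex in presheaves on varieties over $S$. Apply the contravariant functor which sends $f:X\to S$ to $f_*\Q_X$ and turns colimits into limits. We obtain a complex of mixed Hodge modules $\mathcal F_B$ on $S$, and $R\Gamma(S,\mathcal F_B)$ is dual to $\rho\,E(\Q[\Mb_0])$.

By the Mayer--Vietoris resolution, the term of $\mathcal F_B$ indexed by $I$ is the direct image with compact supports of the constant sheaf on
$$Y_I=\Mb_0(N\sqcup I)\setminus\bigcup_{T\in\mathcal Z_I}D_T .$$
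Write $\mathcal F$ for the complex obtained when $\mathcal B$ is empty, and let $u:S\setminus B\to S$ be the inclusion. The natural map $\mathcal F_B\to\mathcal F$ is an isomorphism outside $B$, and $\mathcal F_B$ vanishes on $B$. Hence
\begin{equation}\label{FB}
\mathcal F_B\simeq u_!u^*\mathcal F .
\end{equation}

\subsubsection{} Let $\pi:C\to S$ be the universal curve, with sections $\sigma_i$, $i\in N$. We consider the two complexes
$$\mathcal K=\mathrm{Cone}\Big(\sum_i\mu_i\sigma_i^*:\pi_*\Q_C\to\Q_S\Big),\qquad
\mathcal L=\mathrm{Cone}\Big(\bigoplus_T\Q_{D_T}(-1)[-2]\to\Q_S\Big).$$
In the second one, the sum runs over all boundary divisors and the map is the sum of their Gysin maps. Note that $j^*\mathcal L=\Q$. The following lemma passes from sections, which are compositions in the operad, to Gysin maps.

\begin{lemma}\label{gysin}
There is a morphism $\mathcal L\to\mathcal K$ whose restriction to $S^\circ$ has a retraction.
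\end{lemma}

\begin{proof}
Write $C=\Mb_0(N\sqcup\{x\})$. The smooth divisor $D_{T\cup\{x\}}$ of $C$ lies over $D_T$. Pull-back to this divisor, followed by its Gysin map, defines
$$\gamma_T:\Q_{D_T}(-1)[-2]\lra\pi_*\Q_C .$$
If $i\in T$, the section $\sigma_i$ meets $D_{T\cup\{x\}}$ transversally along $\sigma_i(D_T)$. If $i\notin T$, they are disjoint. So $\sum_i\mu_i\sigma_i^*\gamma_T$ is $\mu_T$ times the Gysin map of $D_T$. The maps $\mu_T^{-1}\gamma_T$ and the identity of $\Q_S$ therefore give a morphism of cones $\mathcal L\to\mathcal K$.

Over $S^\circ$ we have $C=\PP^1\times S^\circ$, with the output point at infinity. All the sections $\sigma_i$ factor through $\mathbb A^1\times S^\circ$, so they induce the same map $\pi_*\Q\to\Q$. Since $\mu_N=0$, the map defining $\mathcal K$ vanishes over $S^\circ$. Hence $\Q\to j^*\mathcal K$ splits.
\end{proof}

The next lemma is a form of the usual logarithmic resolution of $j_*\Q$ (compare \cite{KN}).

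\begin{lemma}\label{log}
The adjunction map $\Sym^w\mathcal L\to j_*j^*\Sym^w\mathcal L=j_*\Q$ is an isomorphism.
\end{lemma}

\begin{proof}
A morphism to $j_*\Q$ is determined by its restriction to $S^\circ$. So the map in question is induced by $\mathcal L\to j_*\Q$ and the product of $j_*\Q$.

Consider a point lying on exactly $r$ boundary divisors. The cohomology of the stalk of $j_*\Q$ is the exterior algebra on $r$ classes of degree one. That of $\mathcal L$ maps isomorphically onto its part of degree $\le1$. So that of $\Sym^w\mathcal L$ maps isomorphically onto its part of degree $\le w$. This is everything, because $r\le\dim S=w$.
\end{proof}

\subsubsection{} The group $\Sigma_W$ acts on the cube, and therefore, with the Koszul signs, on $\mathcal F$. Let $\mathcal F'$ be the invariant summand.

\begin{lemma}\label{compare}
There is a morphism $\Sym^w\mathcal K\to\mathcal F'$ which is an isomorphism over $S^\circ$.
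\end{lemma}

\begin{proof}
Let $K$ be the complex of presheaves $\sum_i\mu_i\sigma_i:\Q[S]\to\Q[C]$ over $S$, in degrees $0$ and $-1$. Then $K^{\otimes W}$ is the total complex of a cube with vertices $\Q[C^I]$, where $C^I$ is the fibre power over $S$. The terms of $\Sym^wK$ are the alternating parts of the $\Q[C^I]$.

A map to $C^I$ which factors through a diagonal is fixed by a transposition, so its alternation is zero. Thus the invariants of $K^{\otimes W}$ do not change if we divide by the subpresheaves generated by the diagonals.

The forgetful maps $\Mb_0(N\sqcup I)\to C^I$ commute with the $\sigma_{i,x}$, and they send each divisor of type (a) or (b) into a diagonal. For $\mathcal B$ empty, they therefore induce a chain map
$$E(\Q[\Mb_0])^{\Sigma_W}\lra\Sym^wK .$$
Passing to sheaves and using the K\"unneth formula, we get the required morphism.

Over $S^\circ$, the forgetful map identifies $Y_I$ with the complement of the diagonals in $C^I$. The direct image of the constant sheaf on the union of the diagonals has no alternating part. So over $S^\circ$ the morphism is an isomorphism on each term.
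\end{proof}

\subsection{The groups of Goncharov and Manin}

\begin{theorem}\label{residues}
If $t_{2w+2}\CH(\Mb_0)$ is defined over $\T$, then $\T$ contains $H^*(S\setminus A,B\setminus A)$.
\end{theorem}

\begin{proof}
Lemmas \ref{gysin} and \ref{compare} give morphisms
$$\Sym^w\mathcal L\lra\Sym^w\mathcal K\lra\mathcal F'\lra j_*j^*\mathcal F'\simeq j_*j^*\Sym^w\mathcal K\lra j_*\Q ,$$
the last of which is induced by the retraction. The composite is the identity over $S^\circ$, so it is the isomorphism of lemma \ref{log}. Hence $j_*\Q$ is a direct summand of $\mathcal F$.

By (\ref{FB}), $u_!u^*j_*\Q$ is then a direct summand of $\mathcal F_B$. Since $A\cup B$ has normal crossings,
$$H^*(S,u_!u^*j_*\Q)=H^*(S\setminus A,B\setminus A).$$
The theorem now follows from prop.~\ref{invariant}.
\end{proof}

\section{Multiple zeta values}

\subsection{Matrix coefficients}

\subsubsection{} Mixed Tate Hodge structures have two fibre functors: the underlying vector space, and $V\mapsto\bigoplus_m\mathrm{Hom}(\Q(-m),\gr^W_{2m}V)$. A vector $v$ of the second and a linear form $\gamma$ on the first define a \emph{coefficient} $[V,v,\gamma]$, which is a function on the torsor of isomorphisms between the two functors. For $f:V\to V'$ we have
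$$[V,v,\gamma'f]=[V',fv,\gamma'].$$
An object belongs to a Tannakian subcategory if and only if all its coefficients are coefficients of objects of that subcategory.

\subsubsection{} Let $X=\PP^1\setminus\{0,1,\infty\}$ and $w\ge2$. Let $\Delta\subset X^w$ be the union of the diagonals $t_i=t_{i+1}$, and put
$$F_s=\{t_1=s\}\cup\{t_w=1-s\}\subset(\PP^1)^w .$$
For small $s\ne0$, Beilinson's theorem identifies $H^w(X^w,\Delta\cup(F_s\cap X^w))$ with the space of iterated integrals of length $\le w$ on paths from $s$ to $1-s$ (\cite{DG}, \S3). Let $\Pi_w$ be its limit mixed Hodge structure at the tangent vector $\partial/\partial s$. It belongs to $\MT$ (\cite{DG}), and $\gr^W_{2w}\Pi_w=H^w(X^w)$. The simplex $s\le t_1\le\dots\le t_w\le1-s$ defines a linear form $\gamma$ on $\Pi_w$.

A word $\varepsilon\in\{0,1\}^w$ is \emph{convergent} if $\varepsilon_1=1$ and $\varepsilon_w=0$. Its motivic multiple zeta value is, up to sign,
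$$\zeta^{\mathfrak m}(\varepsilon)=[\Pi_w,\omega_\varepsilon,\gamma],\qquad
\omega_\varepsilon=\frac{dt_1}{t_1-\varepsilon_1}\wedge\dots\wedge\frac{dt_w}{t_w-\varepsilon_w}.$$
We use Brown's theorem in the following form (\cite{Br}, see \cite{De}).

\begin{theorem}[Brown]\label{brown}
Let $V\in\MT$ have its simple constituents among $\Q(0),\dots,\Q(-w)$. Every coefficient of $V$ is a polynomial in the coefficient of $\Q(-1)$ and the elements $\zeta^{\mathfrak m}(\varepsilon)$, for convergent words $\varepsilon$ of length $\le w$.
\end{theorem}

\subsection{Comparison with the moduli spaces}

Take $N=\{0,t_1,\dots,t_w,1\}$, in this order, with output $\infty$. Let $\mathcal B$ consist of the proper intervals with at least two elements, and put
$$G_w=H^w(S\setminus A,B\setminus A).$$
This is a mixed Tate Hodge structure. The closure of the cell $0<t_1<\dots<t_w<1$ lies in $S\setminus A$ and has its boundary in $B$ (\cite{GM}). So it defines a linear form $\gamma'$ on $G_w$. The following comparison is essentially contained in \cite{Go} and \cite{GM}. We include a proof of the form that we need.

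\begin{proposition}\label{mzv}
For every convergent word $\varepsilon$ of length $w$, $\zeta^{\mathfrak m}(\varepsilon)$ is a coefficient of $G_w$.
\end{proposition}

\begin{proof}
Let $k:X^w\to(\PP^1)^w$ be the inclusion, and let $\mathcal G$ be the constant sheaf on $X^w\setminus\Delta$, extended by zero to $X^w$. Consider the mixed Hodge structure
$$R=H^w((\PP^1)^w,F_0;k_*\mathcal G).$$
As a vector space, it is the direct limit for $r\to0$ of $H^w(X^w,\Delta\cup U_r)$, where $U_r=\{|t_1|\le r\}\cup\{|1-t_w|\le r\}$. We construct morphisms
$$\Pi_w\overset{a}{\longleftarrow}R\overset{b}{\lra}G_w .$$

By proper base change, the groups $H^w((\PP^1)^w,F_s;k_*\mathcal G)$ are the stalk cohomologies of a complex of mixed Hodge modules on the $s$-line. The map $a$ is specialization to the nearby fibre, followed by restriction to $X^w$. On vector spaces, it is induced by $F_s\cap X^w\subset U_r$, for $0<s\le r$.

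Let $p:S\setminus A\to(\PP^1)^w$ be given by the coordinates $t_i$. A divisor of $B$ maps into $F_0$ if its interval contains $0$ or $1$, and into the closure of $\Delta$ otherwise. Outside the divisors of the first kind, $p$ takes values in $X^w$. So the inverse image under $p$ of $k_*\mathcal G$, made zero on $F_0$, is the constant sheaf of $S^\circ$ extended by zero. Pull-back gives $b$.

The map $p$ sends the closed cell with degree one onto the closed simplex. Modulo $U_r$, this simplex agrees with the one defining $\gamma$. Hence $\gamma a=\gamma'b$.

It remains to lift $\omega_\varepsilon$ to $\gr^W_{2w}R$. There is an exact sequence
$$R\lra H^w((\PP^1)^w,F_0;k_*\Q)\lra H^w((\PP^1)^w,F_0;k_*\Q_\Delta).$$
Let $O_0$ and $O_1$ be small punctured discs around $0$ and $1$. The middle term is the part of degree $w$ of
$$H^*(X,O_0)\otimes H^*(X)^{\otimes(w-2)}\otimes H^*(X,O_1).$$
Since $\varepsilon$ is convergent, the first factor of $\omega_\varepsilon$ is exact on $O_0$ and the last is exact on $O_1$. So $\omega_\varepsilon$ lifts to $\gr^W_{2w}$ of the middle term.

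Every intersection of components of $\Delta$ is isomorphic to $X^m$, with $m<w$. Its contribution to the last term is a tensor product of $m$ factors, each mixed Tate of weights $\le2$. By Mayer--Vietoris, the last term has weights $<2w$. The same description shows that $R$ is mixed Tate.

Therefore $\omega_\varepsilon$ lifts to some $v\in\gr^W_{2w}R$, and
$$\zeta^{\mathfrak m}(\varepsilon)=[R,v,\gamma a]=[R,v,\gamma'b]=[G_w,bv,\gamma'].\qedhere$$
\end{proof}

\section{The category of definition}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $\T$ be a Tannakian subcategory of $\MHS$.
\begin{enumerate}
\item For $n\ge3$, the truncation $t_n\CH(\Mb_0)$ is defined over $\T$ if and only if $\T$ contains $\MT_{\lfloor n/2\rfloor-1}$.
\item The operad $\CH(\Mb_0)$ is defined over $\T$ if and only if $\T$ contains $\MT$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{model} and th.~\ref{minimal}, the Hodge operad has a minimal model in $\CC(\MT)$. Together with prop.~\ref{upper}, this shows that both conditions are sufficient.

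Conversely, suppose that $t_n\CH(\Mb_0)$ is defined over $\T$. Then $\T$ contains $H_2(\Mb_0(3))=\Q(1)$. By th.~\ref{residues}, it contains $G_w$ whenever $2w+2\le n$. By prop.~\ref{mzv}, all motivic multiple zeta values of weight $\le\lfloor n/2\rfloor-1$ are coefficients of mixed Tate objects of $\T$. So th.~\ref{brown} gives $\MT_{\lfloor n/2\rfloor-1}\subset\T$. This proves (1), and (2) follows by letting $n$ grow.
\end{proof}

We can now describe the motivic minimal model in genus zero. Its generators are those found by Getzler for the homology operad (\cite{Ge}).

\begin{corollary}
Let $M$ be a minimal model of $\CH(\Mb_0)$ in $\CC(\MT)$. Its generators are the Borel--Moore homology groups of the open moduli spaces $\mathcal M_{0,l+1}$, which are sums of Tate objects. The terms of $M(l)$, for $l\le n$, generate $\MT_{\lfloor n/2\rfloor-1}$ for every $n\ge3$.
\end{corollary}

\begin{proof}
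We have $V(l)=M(l;\mathcal Z)$, where $\mathcal Z$ indexes all boundary divisors. The argument of prop.~\ref{invariant} identifies it with the homology of $\Mb_{0,l+1}$ relative to its boundary. This is a sum of Tate objects, because $\mathcal M_{0,l+1}$ is the complement of a hyperplane arrangement. The last assertion follows from prop.~\ref{upper} and th.~\ref{main}.
\end{proof}

\subsection{Failure of formality}

\begin{corollary}\label{nonformal}
The operad $t_n\CH(\Mb_0)$ is formal in $\CC(\MHS)$ if and only if $n\le7$. The same holds for real mixed Hodge structures. The operad of rational Voevodsky motives of $\Mb_0$ is not formal over any subfield of $\mathbb C$.
\end{corollary}

\begin{proof}
For $n\le7$ there is a model $P$ in the semisimple category $\MT_2$. Write $P=\bigoplus_mP^m$, where $P^m$ is the component of type $\Q(m)$. The homology of $P^m$ is concentrated in degree $2m$. As in \cite{GNPR}, \S5, the maps
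$$P\longleftarrow\bigoplus_m\tau_{\ge2m}P^m\lra HP$$
are weak equivalences of truncated operads.

Let $n\ge8$, and suppose that the real operad is formal. The proof of th.~\ref{residues} then shows that $G_2$ and $G_3$ split over $\mathbb R$. So does every object of the Tannakian category generated by them and $\Q(1)$. By section 5, this category contains the extension of $\Q(0)$ by $\Q(3)$ of period $\zeta(3)$. But $\zeta(3)$ is non-zero in $\mathbb C/(2\pi i)^3\mathbb R$, a contradiction. Rational or motivic formality would imply real formality, so these fail too.
\end{proof}

\section{Cyclic and modular operads}

\subsection{Cyclic operads} The constructions of section 3 apply to cyclic operads, with unrooted trees and with $\Sigma_{l+1}$ in place of $\Sigma_l$. A model of a cyclic operad is also a model of its underlying operad. Hence th.~\ref{main} and cor.~\ref{nonformal} hold for the cyclic operad $\Mb_0$, with the same bounds.

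\subsection{Modular operads} The coarse moduli spaces form a modular operad of projective varieties, with the same rational chains as the stacks. As in \ref{model}, they define a modular operad $\CH(\Mb)$ in $\CC(\MHS)$. We define minimality as in section 3, using the truncations by the modular dimension $3g-3+l$ of \cite{GNPR}, \S8.

\begin{theorem}
The modular operad $\CH(\Mb)$ has a minimal model in $\CC(\MHS)$. Every Tannakian category over which it is defined contains $\MT$, and is therefore neither semisimple nor finitely generated. In particular, $\CH(\Mb)$ is not formal, and it is not defined over the category generated by any family of pure motives.
\end{theorem}

\begin{proof}
Compositions and contractions strictly increase the modular dimension. So the induction of th.~\ref{minimal} can be carried out on this dimension, and gives a minimal model.

The part of genus zero of a model over $\T$ is a model of $\CH(\Mb_0)$ over $\T$. Hence $\MT\subset\T$, by th.~\ref{main}. The group of $\MT$ is then a quotient of the group of $\T$. By \ref{mt}, it is neither pro-reductive nor of finite type. Finally, the realizations of pure motives generate a semisimple category, and this category contains the homology of $\Mb$.
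\end{proof}

\end{document}
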